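\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A telescoping proof of Zagier's formula]
{A telescoping proof of Zagier's formula for multiple zeta values and its odd variant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short argument that proves both Zagier's formula for
$\zeta(2,\ldots,2,3,2,\ldots,2)$ and Murakami's formula for the corresponding
multiple $t$-values. The generating function with middle entry $3$ is written as
an alternating sum of translates of the generating function with middle entry
$2$, which is a telescoping series. The proof uses no integrals, no
hypergeometric identities and no complex analysis. It does not even use the value
of $\zeta(2,\ldots,2)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

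To positive integers $k_1,\ldots,k_r$ with $k_r\geq 2$ one attaches the multiple
zeta value
\[
\zeta(k_1,\ldots,k_r)=\sum_{1\leq n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
Hoffman \cite{Hoffman1} conjectured that the values with all $k_i\in\{2,3\}$ span
the others over $\mathbb{Q}$, and Brown \cite{Brown} proved this. Write $\{2\}^n$
for a string of $n$ twos, and put
\[
H(n)=\zeta(\{2\}^n),\qquad H(a,b)=\zeta(\{2\}^a,3,\{2\}^b),
\]
with $H(0)=1$. Brown's proof depends on the following evaluation, due to Zagier
\cite{Zagier}.

\begin{theorem}\label{thm:Z}
For all integers $a,b\geq 0$,
\[
H(a,b)=2\sum_{k=1}^{a+b+1}(-1)^k
\left[\binom{2k}{2a+2}-\bigl(1-2^{-2k}\bigr)\binom{2k}{2b+1}\right]
\zeta(2k+1)H(a+b+1-k).
\]
\end{theorem}

Allowing only odd $n_1,\ldots,n_r$ in the defining series gives the multiple
$t$-value $t(k_1,\ldots,k_r)$ of Hoffman \cite{Hoffman2}. Put
\[
T(n)=t(\{2\}^n),\qquad T(a,b)=t(\{2\}^a,3,\{2\}^b),
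\]
with $T(0)=1$. Murakami \cite{Murakami} found the counterpart of Theorem
\ref{thm:Z} for these numbers, and used it to show that the $t$-values with
entries in $\{2,3\}$ also span the multiple zeta values.

\begin{theorem}\label{thm:M}
For all integers $a,b\geq 0$,
\[
T(a,b)=\sum_{k=1}^{a+b+1}\frac{(-1)^{k+1}}{2^{2k}}
\left[\binom{2k}{2a+1}+\bigl(1-2^{-2k}\bigr)\binom{2k}{2b+1}\right]
\zeta(2k+1)T(a+b+1-k).
\]
\end{theorem}

Lai, Lupu and Orr \cite{LLO} gave elementary proofs of both theorems in three
steps. They expand the powers of $\arcsin$, compute a family of Wallis-type
integrals by induction, and evaluate a cotangent integral through Clausen
functions. The first two steps are carried out separately for $H$ and for $T$.

The proof given here needs none of these steps and quotes no earlier evaluation.
It starts from the fact that the problem is trivial when the middle entry is $2$,
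because the string $(\{2\}^a,2,\{2\}^b)$ is just $\{2\}^{a+b+1}$. If $F_2$ and
$F_3$ denote the generating functions for the middle entries $2$ and $3$, we show
that
\[
yF_3(x,y)=\sum_{j=1}^{\infty}(-1)^j\bigl(F_2(x,j+y)-F_2(x,j-y)\bigr).
\]
The two theorems are obtained from this one identity by comparing Taylor
coefficients. The odd zeta values come from the sum over $j$.

\medskip
\textbf{Organization of the paper and outline of the proofs.}
Section \ref{sec:prelim} contains everything that the two cases share. There we
compute $F_2$ and prove the identity above, both by telescoping. In Section
\ref{sec:H} we let the summation variables run over the positive integers and
obtain Theorem \ref{thm:Z}. In Section \ref{sec:T} we let them run over
$\frac12,\frac32,\ldots$ and obtain Theorem \ref{thm:M}. Each of these two
sections begins with an account of the earlier proofs. Section \ref{sec:remarks},
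which is not needed for the theorems, comments on the method and recovers the
arithmetic application given in \cite{LLO}.

\section{Preliminaries}\label{sec:prelim}

Fix $\alpha>-1$; only $\alpha=0$ and $\alpha=-\frac12$ will be needed. In this
section the indices $m,n$ run over $\alpha+1,\alpha+2,\ldots$, and $x,y$ are
real. Define
\[
P_n(x)=\prod_{m<n}\Bigl(1-\frac{x^2}{m^2}\Bigr),\qquad
Q_n(y)=\prod_{m>n}\Bigl(1-\frac{y^2}{m^2}\Bigr),\qquad
S(y)=Q_\alpha(y)=\prod_{m}\Bigl(1-\frac{y^2}{m^2}\Bigr),
\]
and, for $s\geq 2$,
\[
F_s(x,y)=\sum_n\frac{P_n(x)Q_n(y)}{n^s}.
\]
All these functions are even. Since $\sum_m m^{-2}<\infty$, the products are
bounded uniformly in $n$ for fixed $x$ and $y$, and $S$ and $F_s$ may be
multiplied out into power series that converge absolutely everywhere.

\begin{lemma}\label{lem:F2}
We have $(y^2-x^2)F_2(x,y)=S(x)-S(y)$.
\end{lemma}

\begin{proof}
By the definitions,
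\[
\frac{y^2-x^2}{n^2}\,P_n(x)Q_n(y)=P_{n+1}(x)Q_n(y)-P_n(x)Q_{n-1}(y).
\]
Sum over $n$, noting that $P_{\alpha+1}(x)Q_\alpha(y)=S(y)$ and that
$P_{n+1}(x)Q_n(y)\to S(x)$.
\end{proof}

\begin{lemma}\label{lem:shift}
For every $n$, and also for $n=\alpha$, we have
\[
(n+1+y)\,Q_n(y+1)=(n-y)\,Q_n(y).
\]
\end{lemma}

\begin{proof}
The partial products of $Q_n$ are
$q_N(y)=\prod_{i=1}^N (n+i-y)(n+i+y)/(n+i)^2$. Replacing $y$ by $y+1$ moves each
of the two strings of linear factors by one place, so
\[
(n+1+y)(n+N-y)\,q_N(y+1)=(n-y)(n+N+1+y)\,q_N(y).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
For $|y|<1$,
\[
yF_3(x,y)=\sum_{j=1}^{\infty}(-1)^j\bigl(F_2(x,j+y)-F_2(x,j-y)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $x$. For real $z$ put $r_n(z)=(n+z)Q_n(z)$ and
\[
R(z)=\sum_n\frac{P_n(x)\,r_n(z)}{n^3}=F_2(x,z)+zF_3(x,z).
\]
Lemma \ref{lem:shift} says that $r_n(z+1)=(n-z)Q_n(z)$, so
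$R(z+1)=F_2(x,z)-zF_3(x,z)$. As $F_2$ and $F_3$ are even, this gives
\begin{equation}\label{eq:R}
R(z)+R(z+1)=2F_2(x,z),\qquad R(1-y)-R(1+y)=2yF_3(x,y).
\end{equation}

For $z>0$ and a positive integer $N$, the same lemma gives
\[
r_n(z+N)=r_n(z)\prod_{i=0}^{N-1}\frac{n-z-i}{n+z+i}.
\]
Each factor of the product has absolute value at most $1$. For $i\geq n$ this
absolute value is $1-2n/(n+z+i)$, so the product tends to $0$ as $N\to\infty$,
because the harmonic series diverges. The series for $R(z)$ converges absolutely,
so $R(z+N)\to0$ by dominated convergence. We use this for $z=1\pm y$. By the
first equation in \eqref{eq:R},
\[
2\sum_{j=1}^{N}(-1)^jF_2(x,j\pm y)=-R(1\pm y)+(-1)^NR(N+1\pm y)
\longrightarrow -R(1\pm y).
\]
Subtract the two limits and apply the second equation in \eqref{eq:R}.
\end{proof}

Finally we record two binomial expansions. From now on $0<x,y<\frac12$, and
\emph{in every sum over $p,q\geq0$ the letter $k$ stands for $p+q+1$}. For an
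integer $j\geq1$ put
\begin{align*}
U_j&=\frac{1}{(j-y)^2-x^2}-\frac{1}{(j+y)^2-x^2},\\
V_j&=\frac{1}{(j-y)\bigl((j-y)^2-x^2\bigr)}+\frac{1}{(j+y)\bigl((j+y)^2-x^2\bigr)}.
\end{align*}
Expanding first in powers of $x^2$, and then using
$(j\mp y)^{-s}=\sum_{l\geq0}\binom{s+l-1}{l}(\pm y)^lj^{-s-l}$ with $s=2p+2$ and
$s=2p+3$ respectively, we get
\begin{equation}\label{eq:UV}
U_j=2y\sum_{p,q\geq0}\binom{2k}{2q+1}\frac{x^{2p}y^{2q}}{j^{2k+1}},\qquad
V_j=2\sum_{p,q\geq0}\binom{2k}{2p+2}\frac{x^{2p}y^{2q}}{j^{2k+1}}.
\end{equation}
The binomial coefficients are at most $4^k$, so these series remain absolutely
convergent when summed over $j$. The sums over $j$ that will occur are
\begin{equation}\label{eq:zeta}
\sum_{j=1}^\infty\frac{1}{j^{2k+1}}=\zeta(2k+1),\qquad
\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j^{2k+1}}=\bigl(1-2^{-2k}\bigr)\zeta(2k+1).
\end{equation}

\section{Zagier's formula for $H(a,b)$}\label{sec:H}

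Take $\alpha=0$. Multiplying out the products gives
\begin{equation}\label{eq:genH}
S(x)=\sum_{l\geq0}(-1)^lH(l)x^{2l},\qquad
F_3(x,y)=\sum_{a,b\geq0}(-1)^{a+b}H(a,b)x^{2a}y^{2b}.
\end{equation}

Up to the factor $-x^2y$, the function $F_3$ is the generating function of Zagier
\cite{Zagier}, and its expression through $P_n$ and $Q_n$ is also his. He
identified it indirectly, by checking the desired identity on special lines and
applying a uniqueness theorem for entire functions of exponential type. Li
\cite{Li} computed it directly, from two transformation formulas for ${}_3F_2(1)$
and a generalization of Dixon's summation theorem. These two proofs are the
closest to ours, and Theorem \ref{thm:genH} below is a form of the identity they
establish.

Other proofs pass through multiple zeta star values and alternating double sums
\cite{HPT,HP,Teo}, multiple Ap\'ery-like sums \cite[\S2.10]{Akhilesh}, a
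cotangent integral \cite{LLO}, rational zeta series \cite{LYH,YH}, or iterated
beta integrals \cite{HS}. Here it is enough to substitute Lemma \ref{lem:F2} into
Lemma \ref{lem:key}.

\begin{theorem}\label{thm:genH}
For $\alpha=0$ we have
\[
F_3(x,y)=2\sum_{p,q\geq0}
\left[\bigl(1-2^{-2k}\bigr)\binom{2k}{2q+1}S(x)-\binom{2k}{2p+2}S(y)\right]
\zeta(2k+1)\,x^{2p}y^{2q}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:shift} with $n=0$, the odd function $zS(z)$ changes sign under
$z\mapsto z+1$. Hence $(j\pm y)S(j\pm y)=\pm(-1)^jyS(y)$, and Lemma \ref{lem:F2}
gives
\[
(-1)^jF_2(x,j\pm y)=\frac{(-1)^jS(x)}{(j\pm y)^2-x^2}
\mp\frac{yS(y)}{(j\pm y)\bigl((j\pm y)^2-x^2\bigr)}.
\]
Lemma \ref{lem:key} therefore reads
\[
yF_3(x,y)=\sum_{j=1}^\infty\bigl((-1)^{j-1}S(x)\,U_j-yS(y)\,V_j\bigr).
\]
Insert \eqref{eq:UV}, sum over $j$ by \eqref{eq:zeta}, and divide by $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
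Compare the coefficients of $x^{2a}y^{2b}$ in Theorem \ref{thm:genH}, using
\eqref{eq:genH}. On the left we get $(-1)^{a+b}H(a,b)$. On the right, the terms
with $S(x)$ contribute when $q=b$ and $b<k\leq a+b+1$, and those with $S(y)$
contribute when $p=a$ and $a<k\leq a+b+1$. In both cases $S$ supplies the factor
$(-1)^{a+b+1-k}H(a+b+1-k)$. Both ranges may be extended down to $k=1$, since
$\binom{2k}{2b+1}=0$ for $k\leq b$ and $\binom{2k}{2a+2}=0$ for $k\leq a$.
Dividing by $(-1)^{a+b}$ gives the formula.
\end{proof}

\section{Murakami's formula for $T(a,b)$}\label{sec:T}

Take $\alpha=-\frac12$, so that $m$ and $n$ run over the halves of the positive
odd integers. Now
\begin{equation}\label{eq:genT}
S(x)=\sum_{l\geq0}(-1)^l2^{2l}T(l)x^{2l},\qquad
F_3(x,y)=\sum_{a,b\geq0}(-1)^{a+b}2^{2a+2b+3}T(a,b)x^{2a}y^{2b}.
\end{equation}
Murakami \cite{Murakami} determined this generating function by adapting Zagier's
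argument with entire functions. Later proofs of his formula use a cotangent
integral \cite{LLO} or rational zeta series \cite{YH}. For us, the only change
from Section \ref{sec:H} is the way $S$ behaves under translation.

\begin{theorem}\label{thm:genT}
For $\alpha=-\frac12$ we have
\[
F_3(x,y)=2\sum_{p,q\geq0}
\left[\bigl(1-2^{-2k}\bigr)\binom{2k}{2q+1}S(x)+\binom{2k}{2p+1}S(y)\right]
\zeta(2k+1)\,x^{2p}y^{2q}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:shift} with $n=-\frac12$ gives $S(z+1)=-S(z)$ for $z\neq-\frac12$.
Hence $S(j\pm y)=(-1)^jS(y)$, and Lemmas \ref{lem:F2} and \ref{lem:key} give
\[
yF_3(x,y)=\sum_{j=1}^\infty\bigl((-1)^{j-1}S(x)+S(y)\bigr)U_j.
\]
Apply \eqref{eq:UV} and \eqref{eq:zeta}, note that
$\binom{2k}{2q+1}=\binom{2k}{2p+1}$, and divide by $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Compare the coefficients of $x^{2a}y^{2b}$ in Theorem \ref{thm:genT} as before,
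with $q=b$ in the terms containing $S(x)$ and $p=a$ in those containing $S(y)$.
By \eqref{eq:genT}, the left side gives $(-1)^{a+b}2^{2a+2b+3}T(a,b)$, and on the
right $S$ supplies the factor
\[
(-1)^{a+b+1-k}\,2^{2a+2b+2-2k}\,T(a+b+1-k).
\]
Dividing by $(-1)^{a+b}2^{2a+2b+3}$ gives the formula.
\end{proof}

\section{Comments and remarks}\label{sec:remarks}

The tools used above are classical. Lemma \ref{lem:F2} is the generating function
form of the equality of strings $(\{2\}^a,2,\{2\}^b)=\{2\}^{a+b+1}$. Lemma
\ref{lem:shift} is a form of $\Gamma(z+1)=z\Gamma(z)$, and for $n=0$ its proof is
the familiar check that Euler's product for the sine is periodic. Summing a
series by shifting a parameter and sending it to infinity goes back to Gauss's
evaluation of ${}_2F_1(1)$, and is also a standard use of Wilf--Zeilberger pairs
\cite{WZ}. What we have not found in earlier work is Lemma \ref{lem:key}, which
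reduces the middle entry $3$ to the middle entry $2$.

That lemma holds for every $\alpha>-1$. It also holds with $(F_s,F_{s+1})$ in
place of $(F_2,F_3)$ for every $s\geq2$: in the definition of $R$, replace $n^3$
by $n^{s+1}$. The special role of our two values of $\alpha$ is explained by
Lemma \ref{lem:shift}, which gives
\[
S(j+y)=(-1)^jS(y)\prod_{i=0}^{j-1}\frac{y+i-\alpha}{y+i+1+\alpha}.
\]
The product collapses to $y/(j+y)$ for $\alpha=0$ and to $1$ for
$\alpha=-\frac12$. The extra factor $y/(j+y)$ is the reason why Theorem
\ref{thm:Z} contains $\binom{2k}{2a+2}$ where Theorem \ref{thm:M} contains
$\binom{2k}{2a+1}$.

Lai, Lupu and Orr \cite[\S5]{LLO} drew an arithmetic consequence from their
integral for $H(a,a)$: if the numbers $\zeta(2k+1)/\pi^{2k+1}$ with
$a+1\leq k\leq 2a+1$ are all rational, then their common denominator $d$ is at
least $(2a+2)!$. Their argument also works without the integral. Here, for the
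first time, we use the value $H(n)=\pi^{2n}/(2n+1)!$, which follows from
\eqref{eq:genH} and Euler's product $S(x)=\sin(\pi x)/(\pi x)$. By Theorem
\ref{thm:Z}, the positive number
\[
2^{4a+1}(2a+1)!\,d\,\frac{H(a,a)}{\pi^{4a+3}}
\]
is an integer. The middle summation variable in $H(a,a)$ is at least $a+1$, so
$H(a,a)\leq H(2a+1)/(a+1)$. Therefore
\[
d\geq\pi\,(2a+2)!\,\frac{a+1}{2^{4a+1}}\binom{4a+3}{2a+1}\geq\pi\,(2a+2)!,
\]
because $\binom{4a+3}{2a+1}$ is the largest of $4a+4$ binomial coefficients whose
sum is $2^{4a+3}$.

\end{document}
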